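\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prot}{\mathcal{P}}
\newcommand{\Fww}{\mathbf{F}_{\omega^\omega}}
\newcommand{\Cover}{\textsc{Cover}}
\newcommand{\Reach}{\textsc{Reach}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\br}{\mathbf{br}}
\newcommand{\rec}{\mathbf{rec}}
\newcommand{\loc}{\mathbf{loc}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\hist}{\mathsf{hist}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\snd}[1]{{!}_{#1}}
\newcommand{\rcv}[1]{{?}_{#1}}

\begin{document}

\title{Parameterized Broadcast Networks with Structured Data: the Exact Frontier of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Broadcast networks with structured data}
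\institute{}
\maketitle

\begin{abstract}
We study networks of arbitrarily many identical agents that start with distinct identifiers and exchange them by unreliable broadcast, one value per message. When values can only be compared for equality, coverability is known to be $\Fww$-complete. We determine what happens over every oligomorphic data domain: coverability is decidable if and only if the domain has a decidable first-order theory and no value has another value in its algebraic closure. For domains with a primitive recursive presentation, every decidable case is $\Fww$-complete. This includes ordered identifiers, which answers a question of Guillou, Mascle and Waldburger. Decidability persists when each agent has any private storage with decidable reachability. The complexity is unchanged if this storage is a stack or a set of counters without zero tests.
\end{abstract}

\section{Introduction}

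A Broadcast Network of Register Automata (BNRA) consists of an unknown number of agents that run the same program. Each agent has finitely many registers, and at the start no value occurs twice in the network. A message carries a type from a finite set and one value. It reaches an arbitrary subset of the agents. The coverability problem asks whether, in a network of some size, some agent can reach a given state.

The model is due to Delzanno, Sangnier and Traverso~\cite{DST13}, who showed that coverability is undecidable with two values per message. For one value per message, Guillou, Mascle and Waldburger~\cite{GMW24} proved that it is decidable, and complete for the hyper-Ackermannian class $\Fww$. Their agents have finitely many states and compare values only for equality. They ask whether decidability extends to inequality tests. Such tests are needed to model, for instance, protocols that give priority to the largest identifier.

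We answer this question as part of a classification. Values range over any oligomorphic structure $\A$, the usual setting for register automata~\cite{BKL14}, and transitions are guarded by first-order formulas. Each agent may also use a private storage, such as a stack of symbols. We prove that coverability is decidable exactly when
\begin{enumerate}
\item[(i)] $\acl(\{v\})=\{v\}$ for every value $v$, where $\acl$ denotes algebraic closure;
\item[(ii)] the first-order theory of $\A$ is decidable; and
\item[(iii)] reachability is decidable for the storage.
\end{enumerate}
The last two conditions are needed even for a single agent, so the network contributes only the first. It says that no value singles out a finite non-empty set of other values. When (i) holds and the domain and storage are given in a primitive recursive way, the problem is $\Fww$-complete. Thus ordered values, equivalence relations, the random graph and pushdown agents all have the same complexity as the model of~\cite{GMW24}. The condition is delicate: the problem is decidable over the non-zero vectors of an infinite vector space over $\mathbb{F}_2$, and undecidable over $\mathbb{F}_3$.

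We use the lower bound of~\cite{GMW24} but not its upper bound, for which we obtain a shorter proof. We characterize negative instances by invariants, and we bound their size by finding a gap in the lengths of the words that generate them.

\paragraph{Related work.}
The closest work is~\cite{GMW24}. The two components of our invariants correspond to its boss and follower specifications, and our construction of runs refines its copycat principle. Invariants built from subword-closed sets were used for this model, over equality, in Mascle's work on controller synthesis~\cite{Mascle24}. The idea of searching in parallel for a run and for a regular invariant goes back to Pachl~\cite{Pachl87}.

Petri nets with data behave differently. There, passing from equality to order raises the complexity of coverability from $\Fww$~\cite{RV17} to $\mathbf{F}_{\omega^{\omega^\omega}}$~\cite{HSS12}. Lasota conjectured that their decidability frontier is given by a well-quasi-order condition on the domain~\cite{Lasota16}; see~\cite{LP20} for a partial confirmation. That condition is incomparable with ours. The infinite perfect matching is decidable for nets and undecidable here, and the opposite holds for the random graph.

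Without data, general decidability results for infinite-state agents are known for broadcast networks~\cite{Bala18} and for shared memory~\cite{LMW15}. Abdulla et al.~\cite{AANNS26} recently studied machines that communicate through shared registers and use equality tests. Their undecidability proof has a leader maintain a chain of helpers, as does the second case of ours.

\paragraph{Overview.}
Section~\ref{sec:prelim} defines the model and gives the easy lower bounds. Section~\ref{sec:dec} states the two main theorems and proves decidability. Section~\ref{sec:bound} proves the complexity bound, and Section~\ref{sec:undec} shows that condition (i) is necessary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions of the Model}

A \emph{data domain} is a countably infinite relational structure $\A$, over a computable signature, that is \emph{oligomorphic}: for every $n$, its automorphism group has finitely many orbits on $\A^n$. Its elements are called \emph{values}. Formulas are first-order, with equality and without parameters, and $\Th(\A)$ is the set of sentences true in $\A$.

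A \emph{storage} is a non-empty prefix-closed set $S$ of words over a decidable, possibly infinite, set of \emph{instructions}. The words of $S$ are the executable sequences. For a stack, they are the sequences of pushes and pops in which each pop finds the expected symbol on top. Finite-state agents correspond to $S=\{\varepsilon\}$. The problem $\Reach(S)$ takes a finite directed graph whose edges are labelled by words of instructions, and two vertices. It asks whether some path from the first vertex to the second has its label in $S$.

\begin{definition}
A \emph{protocol} with $r\geq 1$ registers is a tuple $\Prot=(Q,\M,\Delta,q_0)$, where $Q$ is a finite set of states, $q_0\in Q$, $\M$ is a finite set of message types, and $\Delta$ is a finite set of transitions $(q,\mathit{op},\varphi,\iota,q')$. Here $q,q'\in Q$, the operation $\mathit{op}$ is $\br(m)$, $\rec(m)$ or $\loc$ with $m\in\M$, the guard $\varphi(\bar x,y,\bar x')$ is a formula with $|\bar x|=|\bar x'|=r$, and $\iota$ is a word of instructions.
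\end{definition}

\begin{definition}[Semantics]
A \emph{local step} along $(q,\mathit{op},\varphi,\iota,q')$ with value $v$ leads from $(q,\nu)$ to $(q',\nu')$, where $\nu,\nu'\in\A^r$ and $\A\models\varphi(\nu,v,\nu')$. It \emph{broadcasts} the message $(m,v)$ if $\mathit{op}=\br(m)$, and \emph{receives} it if $\mathit{op}=\rec(m)$. A \emph{local run} is a finite sequence of consecutive local steps whose instructions form a word of $S$ and which starts in some $(q_0,\nu_0)$, where the entries of $\nu_0$ are distinct. These entries are its \emph{initial values}.

In a \emph{run}, each of finitely many agents performs a local run, and \emph{owns} the initial values of that local run. No value has two owners. The local steps are grouped into a sequence of \emph{steps}. In each step, either one agent takes a $\loc$ transition, or one agent broadcasts a message and some set of other agents receive that message.
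\end{definition}

The image of a run under an automorphism of $\A$ is again a run.

\begin{definition}
For fixed $\A$ and $S$, the problem $\Cover(\A,S)$ asks, given a protocol and a state $q_f$, whether some agent reaches $q_f$ in some run. In that case $q_f$ is \emph{coverable}.
\end{definition}

\begin{remark}\label{rem:classical}
The protocols of~\cite{GMW24} are the special case with no instructions and no $\loc$ transitions, in which a broadcast sends the content of a register, and a reception ignores the value, stores it, or tests it with $=$ or $\neq$ against a register. Our guards can also compare registers, copy them and guess values. The undecidability proof of Section~\ref{sec:undec} does not use guessing.
\end{remark}

\subsection{Classical Definitions}

\paragraph{Algebraic closure.}
Let $C\subseteq\A$ be finite. Its \emph{algebraic closure} $\acl(C)$ is the union of the finite orbits of the group of automorphisms that fix $C$ pointwise. We use the following standard facts~\cite{Cameron90}. A subset of $\A^n$ is definable if and only if it is a union of orbits. The set $\acl(C)$ contains $C$, its size is bounded by a function of $|C|$, and $\acl(\acl(C))=\acl(C)$. We also need Neumann's separation lemma, in the following form.

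\begin{lemma}[\cite{Neumann76,Cameron90}]\label{lem:neumann}
Let $C,Y,Z\subseteq\A$ be finite, with $Y\cap\acl(C)=\emptyset$. Some automorphism fixes $C$ pointwise and maps $Y$ to a set disjoint from $Z$.
\end{lemma}

We say that $\A$ has \emph{no unary algebraicity} if $\acl(\{v\})=\{v\}$ for every value $v$.

\paragraph{Fast-growing hierarchy.}
For a strictly increasing function $h$, let $F_{h,\alpha}$ be the $\alpha$-th fast-growing function with base $F_{h,0}=h$. We refer to~\cite{Schmitz16} for these functions and for the class $\Fww$. We need one property~\cite[Section~4]{Schmitz16}: if $f$, $f'$ and $h$ are primitive recursive, then every problem decidable in time $f(F_{h,\omega^\omega}(f'(n)))$ belongs to $\Fww$.

\paragraph{Subwords.}
We write $w\preceq w'$ if $w$ is a subword of $w'$, that is, a not necessarily contiguous subsequence. A sequence $w_0,w_1,\dots$ is \emph{bad} if there are no $i<j$ with $w_i\preceq w_j$. By Higman's lemma~\cite{Higman52}, every set of words over a finite alphabet has finitely many minimal elements. The following is a quantitative version.

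\begin{theorem}[Length function theorem {\cite[Section~5]{SS11}}]\label{thm:length}
Let $g$ be strictly increasing with $g(x)>x$, and let $h(x)=x\,g(x)$. A bad sequence $w_0,w_1,\dots$ over $p\geq2$ letters with $|w_j|<g^{(j)}(n)$ for all $j$ has at most
\[F_{h,\omega^{p-1}}((p-1)n)\leq F_{h,\omega^\omega}(pn)\]
terms. Here $g^{(j)}$ is the $j$-th iterate of $g$.
\end{theorem}

\subsection{Lower Bounds for Every Domain}

\begin{proposition}\label{prop:lower}
For all $\A$ and $S$, the problem $\Cover(\A,S)$ is $\Fww$-hard, and both $\Th(\A)$ and $\Reach(S)$ reduce to it.
\end{proposition}

\begin{proof}
Coverability is $\Fww$-hard for the protocols of~\cite{GMW24}. As they use only equality, they behave in the same way over every infinite domain. A sentence holds in $\A$ if and only if a $\loc$ transition with that sentence as its guard can be taken. An instance of $\Reach(S)$ can be read as a protocol with only $\loc$ transitions and trivial guards.\qed
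\end{proof}

\section{Coverability Decidability without Unary Algebraicity}\label{sec:dec}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\A$ be a data domain and $S$ a storage. Then $\Cover(\A,S)$ is decidable if and only if $\A$ has no unary algebraicity and both $\Th(\A)$ and $\Reach(S)$ are decidable.
\end{theorem}

By Proposition~\ref{prop:lower}, a complexity bound requires some assumption on $\A$ and $S$. We call $\A$ \emph{tame} if $\Th(\A)$ is primitive recursive and, given $n$, one can compute in primitive recursive time both formulas defining the orbits of $\A^n$ and a bound on $|\acl(C)|$ for $|C|\leq n$. We call $S$ \emph{tame} if membership in $S$ is primitive recursive and every positive instance of $\Reach(S)$ has a witnessing path whose length is bounded by a fixed primitive recursive function of the size of the instance. The trivial storage and stacks are tame. So are counters without zero tests, by Rackoff's bound~\cite{Rackoff78}.

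\begin{theorem}\label{thm:complexity}
If $\A$ has no unary algebraicity and $\A$ and $S$ are tame, then $\Cover(\A,S)$ is $\Fww$-complete.
\end{theorem}

\begin{example}\label{ex:domains}
Let $\A$ be the Fra\"iss\'e limit of a strong amalgamation class, over a finite signature, that is defined by finitely many forbidden substructures. Then $\acl(C)=C$ for all finite $C$~\cite{Cameron90}. The orbits of tuples are their quantifier-free types. These can be listed, and a sentence can be evaluated by recursion on them, so $\A$ is tame. Theorem~\ref{thm:complexity} therefore applies to $(\mathbb{Q},<)$, to an equivalence relation with infinitely many infinite classes, to the random graph and to the random partial order.

Now take the non-zero vectors of a space of countably infinite dimension over $\mathbb{F}_2$, with the relation $x+y=z$. The orbit of a tuple is given by its linear dependencies, and $\acl(C)$ consists of the non-zero vectors in the span of $C$. This domain is tame and has no unary algebraicity, so Theorem~\ref{thm:complexity} applies again. Over $\mathbb{F}_3$ we have $-v\in\acl(\{v\})$, and coverability is undecidable. It is also undecidable over the infinite perfect matching.
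\end{example}

\begin{corollary}
Coverability is $\Fww$-complete for BNRA with values in $\mathbb{N}$ and guards that are Boolean combinations of tests $=$ and $<$. This remains true if each agent has a stack.
\end{corollary}

\begin{proof}
A run uses finitely many values, and such guards depend only on their relative order. So the same states are coverable over $\mathbb{N}$ and over $\mathbb{Q}$, and the upper bound follows from Theorem~\ref{thm:complexity}. The lower bound holds with equality alone.\qed
\end{proof}

For the rest of this section and the next, fix an instance $(\Prot,q_f)$. We make two additions, neither of which changes the coverable states. First, as in~\cite{GMW24}, we add a message type $m_f$ that is broadcast only by a loop on $q_f$. Second, for every state $q$ and type $m$, we add an \emph{ignore loop} $(q,\rec(m),\bar x'=\bar x,\varepsilon,q)$. Now $q_f$ is coverable if and only if some run broadcasts a message of type $m_f$.

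The \emph{colour} of a value is its orbit. Since $\A$ is fixed, algorithms may use fixed formulas for the finitely many colours. Let $\Sigma$ be the finite set of pairs consisting of a message type and a colour. The \emph{letter} of a message $(m,v)$ is the pair formed by $m$ and the colour of $v$. The \emph{history} $\hist_\rho(v)\in\Sigma^*$ lists the letters of the messages broadcast with value $v$ in the run $\rho$.

\subsection{Local Runs and Port Words}

We first represent local runs by words over a finite alphabet. Let $N\geq r$, and call $1,\dots,N$ \emph{slots}. A \emph{port word} is a word made of \emph{actions} $\snd{i}\sigma$ and $\rcv{i}\sigma$, for $i\leq N$ and $\sigma\in\Sigma$, and of symbols $\new_i$, for $r<i\leq N$. The occurrences of $\new_i$ cut the sequence of actions on slot $i$ into blocks. A non-empty block is a \emph{port}. It is \emph{owned} if $i\leq r$, and \emph{foreign} otherwise. For a port $p$, the word $\msg(p)\in\Sigma^*$ lists the letters of all its actions, and $\inp(p)$ lists those of its receptions $\rcv{i}\sigma$.

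\begin{definition}
A port word $u$ \emph{describes} a local run $\lambda$ if there is a map $\val$ from the ports of $u$ to values such that:
\begin{itemize}
\item the actions of $u$ correspond, in order, to the broadcasts and receptions of $\lambda$, where an action $\snd{i}\sigma$ (resp.\ $\rcv{i}\sigma$) of a port $p$ corresponds to a broadcast (resp.\ reception) with letter $\sigma$ and value $\val(p)$;
\item if $p$ is the port of a slot $i\leq r$, then $\val(p)$ is the $i$-th initial value of $\lambda$, and if $p$ is foreign, then $\val(p)$ is not an initial value of $\lambda$.
\end{itemize}
The description is \emph{faithful} if $\val$ is injective.
\end{definition}

\begin{example}
Over $(\mathbb{Q},<)$ there is one colour, so we identify $\Sigma$ with $\M$. Suppose that an agent with initial values $(0,1)$ broadcasts $(\mathsf a,0)$ and then receives $(\mathsf b,5)$, $(\mathsf b,7)$, $(\mathsf b,5)$ and $(\mathsf c,0)$. This local run is described by
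\[\snd{1}\mathsf a\;\;\rcv{3}\mathsf b\;\;\new_3\;\;\rcv{3}\mathsf b\;\;\new_3\;\;\rcv{3}\mathsf b\;\;\rcv{1}\mathsf c.\]
The description is not faithful, since two of the three foreign ports have value $5$.
\end{example}

The slots should hold every value that the agent can still pin down, that is, the algebraic closure of what it remembers. We do not assume that this closure is computable, so we also allow approximations of it.

\begin{definition}
A \emph{frame} $\Phi$ consists of a number $N$, a formula $\theta$ and a finite list $\Psi$ of formulas, subject to two conditions.
\begin{itemize}
\item For each $z=(\nu_0,\nu,v)\in\A^r\times\A^r\times\A$, the set $\theta(z)=\{v':\A\models\theta(z,v')\}$ contains the entries of $z$ and has at most $N$ elements.
\item The formulas of $\Psi$ partition the windows into \emph{classes}. A \emph{window} is a pair $(z,s)$, with $z=(\nu_0,\nu,v)$ and $s\in(\A\cup\{\bot\})^N$, such that $(s_1,\dots,s_r)=\nu_0$, each element of $\theta(z)$ occurs exactly once in $s$, and the other entries of $s$ are $\bot$.
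\end{itemize}
The frame is \emph{exact} if $\theta(z)$ is the algebraic closure of the entries of $z$ and the classes are the orbits of windows.
\end{definition}

In formulas, we code a window as an element of $\A^{2r+1+N}$ by writing $s_1$ in place of $\bot$. The two conditions can then be expressed by a sentence. An exact frame exists, because algebraic closures have bounded size and unions of orbits are definable.

A \emph{move} along a transition $(q,\mathit{op},\varphi,\iota,q')$ leads from a window $(\nu_0,\nu,v,s)$ to a window $(\nu_0,\nu',v',s')$ such that $\A\models\varphi(\nu,v',\nu')$ and every value occurring in both $s$ and $s'$ has the same slot in both. Its \emph{label} lists the symbols $\new_i$ with $s_i\neq s'_i$, in increasing order of $i$. If $\mathit{op}$ is $\br(m)$ or $\rec(m)$, the label then ends with $\snd{i}\sigma$ or $\rcv{i}\sigma$ respectively, where $s'_i=v'$ and $\sigma$ is the letter of $(m,v')$.

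The finite graph $G_\Phi$ has as vertices the pairs of a state and a class. For each move from $W$ to $W'$ as above, it has an edge from $(q,[W])$ to $(q',[W'])$ that carries the transition and the label of the move. A vertex $(q_0,[W])$ is \emph{initial} if its class contains a window with $\nu=\nu_0$. The existence of a given edge is a first-order property, as is being initial, so $G_\Phi$ can be computed from $\Th(\A)$. Let $L_\Phi$ be the set of port words that label a path from an initial vertex whose instructions form a word of $S$.

\begin{lemma}\label{lem:frames}
For every frame $\Phi$, each local run is described by a word of $L_\Phi$. If $\Phi$ is exact, each word of $L_\Phi$ faithfully describes some local run.
\end{lemma}

\begin{proof}
Consider a local run. Let $\nu_t$ be its registers after step $t$, let $v_t$ be the value of that step, and let $v_0$ be arbitrary. Put $z_t=(\nu_0,\nu_t,v_t)$. We choose windows $(z_t,s^t)$ one after the other. To obtain $s^t$ from $s^{t-1}$, leave the elements of $\theta(z_{t-1})\cap\theta(z_t)$ in their slots, and put the rest of $\theta(z_t)$ in the other slots. There is room, since $|\theta(z_t)|\leq N$. Consecutive windows form moves, so we get a word of $L_\Phi$. The content of a slot does not change during a port, and the initial values stay in the first $r$ slots. Mapping each port to the content of its slot gives a description.

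Now let $\Phi$ be exact, and take a path witnessing $u\in L_\Phi$. We lift it to a sequence of moves in which each value that enters a slot has occurred in no earlier window. Start with a window of the first class that satisfies $\nu=\nu_0$. Suppose that we have reached $W=(z,s)$. The next edge comes from a move that starts in the orbit of $W$. After applying an automorphism, it is a move from $W$ to some $W'=(z',s')$, with the same label.

Let $C=\theta(z)$, so that $\acl(C)=C$. The values $s'_i\neq\bot$ with $s'_i\neq s_i$ lie outside $C$, by the definition of a move. By Lemma~\ref{lem:neumann}, an automorphism $\pi$ fixing $C$ pointwise sends them away from all values of the windows chosen so far. As $\pi$ fixes $W$, we may continue with the move from $W$ to $\pi(W')$.

The lifted path gives a local run described by $u$. Distinct ports have distinct values by construction.\qed
\end{proof}

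\subsection{Invariants}

An invariant has two components. The first contains the words that can be broadcast with a single value. The second says after which words an agent that does not own the value can broadcast a given letter with it.

\begin{definition}
A \emph{pair} $(I,F)$ consists of a downward-closed set $I\subseteq\Sigma^*$ containing $\varepsilon$, and of upward-closed sets $F_\sigma\subseteq\Sigma^*$ for $\sigma\in\Sigma$, both with respect to $\preceq$. It is \emph{safe} if $I$ contains no letter of type $m_f$.

A foreign port $p$ is \emph{supplied} if $\inp(p)\in I$. An owned port $p$ is \emph{supplied} if, for each of its receptions $\rcv{i}\sigma$, the letters of the earlier actions of $p$ form a word of $F_\sigma$. The pair \emph{respects} a port word $u$ if either some port of $u$ is not supplied, or both of the following hold:
\begin{enumerate}
\item[(a)] $\msg(p)\in I$ for every owned port $p$;
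\item[(b)] $\inp(p)\in F_\sigma$ for every foreign port $p$ whose last action is a broadcast of $\sigma$.
\end{enumerate}
A \emph{$\Phi$-invariant} is a pair that respects every word of $L_\Phi$.
\end{definition}

\begin{lemma}\label{lem:sound}
Let $\Phi$ be any frame and $(I,F)$ a $\Phi$-invariant. Then every history of every run belongs to $I$. In particular, if $(I,F)$ is safe, then $q_f$ is not coverable.
\end{lemma}

\begin{proof}
Take a run. By adding idle agents, we may assume that every broadcast value has an owner. By using ignore loops, we may assume that every broadcast is received by all other agents. Neither change affects the histories. We prove two statements by induction on the prefixes $\rho$ of this run:
\begin{enumerate}
\item[(1)] $\hist_\rho(v)\in I$ for every $v$;
\item[(2)] whenever in $\rho$ an agent broadcasts a letter $\sigma$ with a value $v$ that it does not own, the history of $v$ before that step belongs to $F_\sigma$.
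\end{enumerate}
Both hold for the empty prefix, and $\loc$ steps preserve them. Let $\rho'$ extend $\rho$ by a step in which an agent $a$ broadcasts $\sigma$ with value $v$.

For each agent $b$, let $u_b\in L_\Phi$ describe its local run in $\rho'$ (Lemma~\ref{lem:frames}). An owned port $p$ of $u_b$ has one action for each broadcast with value $\val(p)$. Hence $\msg(p)=\hist_{\rho'}(\val(p))$, and the receptions of $p$ are the broadcasts of that value by agents other than its owner. A foreign port $p$ satisfies $\inp(p)\preceq\hist_\rho(\val(p))$, unless it contains a reception in the last step.

Agent $a$ receives nothing in the last step, so all ports of $u_a$ are supplied, by (1) and (2) for $\rho$. If $a$ does not own $v$, its last action belongs to a foreign port $p$. Then (b) gives $\inp(p)\in F_\sigma$, and so $\hist_\rho(v)\in F_\sigma$. This proves (2) for $\rho'$.

Let $b$ be the owner of $v$, possibly $a$ itself. The last action of $u_b$ belongs to an owned port. So the foreign ports of $u_b$ are supplied by (1) for $\rho$, and its owned ports are supplied by (2) for $\rho'$. Then (a) gives $\hist_{\rho'}(v)\in I$. No other history has changed, which proves (1) for $\rho'$.\qed
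\end{proof}

For the converse, we define a pair from the actual behaviour of the network. A \emph{run open at $v$} is defined like a run, except that no agent owns $v$ and that it may contain \emph{external steps}. In an external step, a set of agents receive a message $(m,v)$ that no agent broadcasts. The \emph{input} of an open run is the word of letters of its external steps.

Let $I^*$ be the set of subwords of histories of runs. Let $F^*_\sigma$ be the set of words $w$ such that, for some $v$, there is a run open at $v$ whose input is a subword of $w$ and whose last step is a broadcast of $\sigma$ with value $v$ by one of its agents. Then $(I^*,F^*)$ is a pair, and it is safe if and only if $q_f$ is not coverable.

The next lemma is the only place where the upper bounds use the absence of unary algebraicity.

\begin{lemma}\label{lem:complete}
If $\A$ has no unary algebraicity and $\Phi$ is exact, then $(I^*,F^*)$ is a $\Phi$-invariant.
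\end{lemma}

\begin{proof}
Let $u\in L_\Phi$ have all its ports supplied. By Lemma~\ref{lem:frames}, it faithfully describes a local run $\lambda$, through a map $\val$. We prove (a) and (b) by the same construction. For (b), let $p_0$ be the foreign port in question. For (a), there is no $p_0$. We build a run, open at $\val(p_0)$ in case (b), in which an agent $a$ performs $\lambda$.

\smallskip\noindent\emph{Choosing helpers.}
For each foreign port $p\neq p_0$ with $\inp(p)\neq\varepsilon$, choose a run and a value $v$ whose history in that run has $\inp(p)$ as a subword. Fix an embedding, which matches the receptions of $p$ with broadcasts of that run.

For each owned port $p$ and each reception $e$ of $p$, with letter $\sigma$, choose a run open at some $v$ that ends with a broadcast of $\sigma$ with value $v$, and whose input embeds into the word of letters preceding $e$ in $p$. Fix an embedding, which assigns the external steps of that run to distinct actions of $p$ before $e$, in order.

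All these runs exist because the ports are supplied. We call them \emph{helpers}, and give them disjoint sets of agents, none containing $a$.

\smallskip\noindent\emph{Separating their values.}
Letters record colours, so in each case $v$ lies in the orbit of $\val(p)$. After applying an automorphism to the helper, we have $v=\val(p)$. Call this value the \emph{anchor} of the helper. We now treat the helpers one at a time. Since $\acl(\{v\})=\{v\}$, Lemma~\ref{lem:neumann} gives an automorphism that fixes the anchor and sends every other value of the helper away from the values of $\lambda$ and of the helpers already treated. We apply it.

After this, no value has two owners. Indeed, a value shared by two of the constituent runs is an anchor $\val(p)$. If $p$ is owned, then all helpers with this anchor are open at it, so only $a$ owns it. If $p$ is foreign, then $a$ does not own it, and only one helper has this anchor, because $\val$ is injective. For the same reason, $\val(p_0)$ is not an anchor. It therefore occurs in no helper and has no owner.

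\smallskip\noindent\emph{Scheduling.}
A helper \emph{advances} by performing its next non-external steps among its own agents. We go through the steps of $\lambda$ in order.
\begin{itemize}
\item For a $\loc$ step, or a broadcast on a foreign port, $a$ acts alone.
\item For a reception on $p_0$, we use an external step received only by $a$.
\item For a reception on another foreign port, the helper of that port advances up to and including the matching broadcast, which $a$ also receives.
\item Consider an action $e$ of an owned port. First, each helper with an external step assigned to $e$ advances to just before that step. If $e$ is a broadcast, $a$ performs it. If $e$ is a reception, the helper of $e$ advances to its end, and $a$ receives its last broadcast. This is possible because its external steps were assigned to earlier actions, and so have already been performed. In both cases, the broadcast just made also serves as the message of all external steps assigned to $e$.
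\end{itemize}
Each agent performs a prefix of its original local run, so its instructions form a word of $S$.

In case (a), we obtain a run in which $\msg(p)$ is a subword of the history of $\val(p)$ for every owned port $p$. Hence $\msg(p)\in I^*$. In case (b), we stop after the last action of $p_0$, a broadcast of some $\sigma$. We obtain a run open at $\val(p_0)$, with input $\inp(p_0)$, that ends with this broadcast. Hence $\inp(p_0)\in F^*_\sigma$.\qed
\end{proof}

\subsection{The Decision Procedure}

The \emph{basis} of a pair $(I,F)$ lists the minimal words of $\Sigma^*\setminus I$ and of each $F_\sigma$. It determines the pair, and it is finite by Higman's lemma. The \emph{norm} of the pair is the largest length of a basis word, or $0$ if there is none.

\begin{lemma}\label{lem:automaton}
Given the basis of a pair of norm at most $k$, one can build, in time elementary in $k+N+|\Sigma|$, a finite automaton accepting the port words that the pair does not respect.
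\end{lemma}

\begin{proof}
The \emph{profile} of $w\in\Sigma^*$ is the set of its subwords of length at most $k$. It determines whether $w$ belongs to $I$ and to each $F_\sigma$, and it can be updated when a letter is appended to $w$. There are at most $2^{(|\Sigma|+1)^k}$ profiles.

For each slot, the automaton stores the last action of the current port $p$, if there is one, and the profiles of the parts of $\msg(p)$ and $\inp(p)$ read so far. A port ends at the next symbol $\new_i$ of its slot, or at the end of the word. The automaton checks the condition for being supplied at each reception of an owned port and at the end of each foreign port, and rejects if it fails. It raises a flag when a port ends in violation of (a) or (b). It accepts if it has not rejected and the flag is raised.\qed
\end{proof}

Consider the product of $G_\Phi$ with this automaton. Label each edge by its instructions, and add a source and a target, joined to the initial and the accepting vertices respectively. This is an instance of $\Reach(S)$, and it is positive exactly when the pair is not a $\Phi$-invariant. We call it the \emph{test instance} of the pair.

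\begin{proposition}\label{prop:decidable}
If $\A$ has no unary algebraicity and $\Th(\A)$ and $\Reach(S)$ are decidable, then $\Cover(\A,S)$ is decidable.
\end{proposition}

\begin{proof}
We run two searches in parallel.

The first enumerates finite schedules that lead an agent to $q_f$. A schedule specifies the agents and the transitions they take at each step. The existence of values making it a run is expressed by a sentence, and the condition on each agent's instructions is an instance of $\Reach(S)$. This search succeeds exactly when $q_f$ is coverable.

The second enumerates frames $\Phi$, which can be recognized using $\Th(\A)$, together with bases of safe pairs. It succeeds when it finds a negative test instance. If it succeeds, then $q_f$ is not coverable, by Lemma~\ref{lem:sound}. Conversely, if $q_f$ is not coverable, then $(I^*,F^*)$ is safe. By Lemma~\ref{lem:complete}, the search succeeds at the latest when it tries this pair with an exact frame. It never needs to recognize that a frame is exact.\qed
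\end{proof}

\section{Bounding the Size of an Invariant}\label{sec:bound}

This section proves Theorem~\ref{thm:complexity}. Assume that $\A$ has no unary algebraicity and that $\A$ and $S$ are tame, and let $n$ be the size of the protocol. We saturate a pair using only short port words, and stop when the lengths of its basis words leave a wide enough gap.

An exact frame $\Phi$ can be computed in primitive recursive time. Let $N$ bound the size of the algebraic closure of $2r+1$ values. Let $\theta$ define the union of those orbits of $\A^{2r+2}$ whose fibres over the first $2r+1$ coordinates have at most $N$ elements, and let $\Psi$ list the orbits of windows.

For $k\geq n$, the test instance of a pair of norm at most $k$ has size bounded by a primitive recursive function of $k$. As $S$ is tame, there is a primitive recursive function $g$, depending only on $\A$ and $S$, with the following property:
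\begin{equation}\label{eq:short}
\parbox{0.85\textwidth}{if $k\geq n$ and a pair of norm at most $k$ is not a $\Phi$-invariant, then it fails to respect some $u\in L_\Phi$ with $|u|\leq g(k)$.}
\end{equation}
We may assume that $g$ is strictly increasing and that $g(x)\geq x+2$.

For $K\in\mathbb{N}$, let $(I^K,F^K)$ be the least pair, for componentwise inclusion, that respects all words of $L_\Phi$ of length at most $K$. It is obtained by saturation. Start from $I=\{\varepsilon\}$ and $F_\sigma=\emptyset$. As long as some such word is not respected, add the words required by (a) and (b), closing $I$ downwards and each $F_\sigma$ upwards. Only words of length at most $K$ are ever required, so all basis words have length at most $K+1$. Membership in $L_\Phi$ reduces to $\Reach(S)$, which is primitive recursive by tameness. Hence the basis of $(I^K,F^K)$ is computable in time primitive recursive in $n+K$.

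\begin{definition}
A \emph{gap} for $K$ is a number $k\geq n$ such that $g(k)\leq K$ and no basis word $w$ of $(I^K,F^K)$ satisfies $k<|w|\leq g(k)$.
\end{definition}

\begin{lemma}\label{lem:gap}
If $K$ has a gap, then $q_f$ is coverable if and only if $(I^K,F^K)$ is not safe.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:complete} and minimality, $I^K\subseteq I^*$. So if $(I^K,F^K)$ is not safe, then $q_f$ is coverable.

Suppose that it is safe, and let $k$ be a gap. Let $(I',F')$ be the pair defined by keeping only the basis words of length at most $k$. The discarded words are all longer than $g(k)$, so the two pairs agree on words of length at most $g(k)$. In particular, $(I',F')$ is safe.

Whether a pair respects $u$ depends only on its restriction to words of length at most $|u|$. Since $g(k)\leq K$, it follows that $(I',F')$ respects every $u\in L_\Phi$ with $|u|\leq g(k)$. Its norm is at most $k$, so it is a $\Phi$-invariant by~\eqref{eq:short}. By Lemma~\ref{lem:sound}, $q_f$ is not coverable.\qed
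\end{proof}

Let $k_j=g^{(j)}(n)$, $p=2|\Sigma|+1$ and $h(x)=x\,g(x)$.

\begin{lemma}\label{lem:gap-exists}
If $J>F_{h,\omega^\omega}(p\,k_2)$, then $K=k_J$ has a gap.
\end{lemma}

\begin{proof}
Suppose that it has none. For each $j<J$, there is then a basis word $w_j$ of $(I^K,F^K)$ with $k_j<|w_j|\leq k_{j+1}$. Each $w_j$ is minimal in one of the $|\Sigma|+1$ sets $\Sigma^*\setminus I^K$ and $F^K_\sigma$. Introduce a new letter for each of these sets, and let $\hat w_j$ be $w_j$ preceded by the letter of its set.

If $i<j$ and $\hat w_i\preceq\hat w_j$, then $w_i$ and $w_j$ are minimal words of the same set, and $w_i\preceq w_j$. They are therefore equal, which is impossible as their lengths differ. So $\hat w_0,\dots,\hat w_{J-1}$ is a bad sequence over $p$ letters. Moreover,
\[|\hat w_j|\leq k_{j+1}+1<k_{j+2}=g^{(j)}(k_2).\]
Theorem~\ref{thm:length} gives $J\leq F_{h,\omega^\omega}(p\,k_2)$, a contradiction.\qed
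\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:complexity}.}
For $J=1,2,\dots$, compute the basis of $(I^K,F^K)$ for $K=k_J$. Stop as soon as $K$ has a gap, and answer according to Lemma~\ref{lem:gap}. The running time is primitive recursive in $n$ and the last value of $J$. By Lemma~\ref{lem:gap-exists}, that value is at most $F_{h,\omega^\omega}(p\,k_2)+1$, where $p\,k_2$ is bounded by a primitive recursive function of $n$. Hence the problem belongs to $\Fww$. It is hard for this class by Proposition~\ref{prop:lower}.\qed

\section{Undecidability with Unary Algebraicity}\label{sec:undec}

In Lemma~\ref{lem:complete}, any number of helpers can be attached to the same value. Unary algebraicity lets a protocol rule this out, and so set up private links between agents.

\begin{proposition}\label{prop:undec}
If $\acl(\{v\})\neq\{v\}$ for some value $v$, then $\Cover(\A,S)$ is undecidable for every $S$. This holds for protocols that use no instructions, have a number of registers depending only on $\A$, broadcast only register contents, and change a register only by storing a received value.
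\end{proposition}

\begin{proof}
Let $T$ be a deterministic Turing machine whose tape is infinite to the right. It starts on the first cell of a blank tape and never moves left from that cell. We build a protocol in which $q_f$ is coverable if and only if $T$ halts. The registers are $\mathsf{id}$, $\mathsf{left}$, $\mathsf{next}$ and $\mathsf{key}_1,\dots,\mathsf{key}_d$, where $d$ is chosen below. The register $\mathsf{id}$ and the keys are never modified. There are message types $\mathsf{R}_t$ and $\mathsf{L}_t$ for each state $t$ of $T$.

\smallskip\noindent\emph{The simulation.}
An agent is at first \emph{unused}, and may become a \emph{cell}. A cell holds a tape symbol in its state. It is either \emph{passive}, or \emph{active} with a state of $T$. The rules are as follows.
\begin{itemize}
\item An unused agent may become an \emph{origin}: a blank cell, active in the initial state of $T$.
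\item An active cell applies the transition of $T$, with new state $t$. It updates its symbol, broadcasts $(\mathsf R_t,\mathsf{id})$ for a right move or $(\mathsf L_t,\mathsf{left})$ for a left move, and becomes passive. If it is active in the halting state, it goes to $q_f$ instead.
\item A passive cell becomes active in state $t$ on receiving $(\mathsf L_t,v)$ with $v=\mathsf{id}$. Unless it is an origin, it also does so on receiving $(\mathsf R_t,v)$ with $v=\mathsf{left}$.
\item An unused agent may \emph{join with $v$} on receiving $(\mathsf R_t,v)$. It stores $v$ in $\mathsf{left}$ and becomes a blank cell, active in state $t$.
\end{itemize}
We will restrict these rules so that
\begin{equation}\label{eq:unique}
\text{no two agents join with the same value.}
\end{equation}

Consider a run, or a prefix of one, that satisfies~\eqref{eq:unique}. Each cell other than an origin has a \emph{predecessor}, the older cell whose $\mathsf{id}$ it holds in $\mathsf{left}$. By~\eqref{eq:unique}, each cell has at most one successor. So the cells form disjoint paths, each starting at an origin. A message $\mathsf L_t$ can be received only by the predecessor of its sender. A message $\mathsf R_t$ can be received only by the successor of its sender or, if there is none, by one joining agent.

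By induction, each path has at most one active cell, and when it has one, the path followed by blanks is a reachable configuration of $T$. If a message $\mathsf L_t$ or $\mathsf R_t$ is lost, the path of its sender never has an active cell again. Hence $q_f$ can be reached only if $T$ halts. It remains to enforce~\eqref{eq:unique} while still allowing arbitrarily long paths.

\smallskip\noindent\emph{Case 1: $\acl(\emptyset)=\emptyset$.}
Choose $v$ and $v'\in\acl(\{v\})\setminus\{v\}$. Let $O$ be the orbit of $v$, and let $E$ be the orbit of $(v,v')$, which is definable. For $x\in O$, the set $E(x)=\{y:(x,y)\in E\}$ does not contain $x$, and has a finite size $d\geq1$ that does not depend on $x$. We allow an agent to join with $x$ only if $E(x)=\{\mathsf{key}_1,\dots,\mathsf{key}_d\}$. Distinct agents have disjoint sets of keys, so~\eqref{eq:unique} holds.

Suppose that $T$ halts after visiting $\ell$ cells. Repeated use of Lemma~\ref{lem:neumann} with $C=\emptyset$ gives $v_1,\dots,v_\ell\in O$ such that the sets $\{v_j\}\cup E(v_j)$ are pairwise disjoint. Take $\ell$ agents. Agent $j$ has $\mathsf{id}=v_j$ and, if $j>1$, has the elements of $E(v_{j-1})$ as its keys. Fill the remaining registers with distinct unused values. With agent $1$ as the origin, these agents can simulate $T$ and reach $q_f$.

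\smallskip\noindent\emph{Case 2: $\acl(\emptyset)\neq\emptyset$.}
There is a finite orbit $O$, say of size $d$, and it is definable. We allow an agent to become an origin only if its keys are the elements of $O$. There is then at most one origin.

We add two message types, $\mathsf{hello}$ and $\mathsf{call}$. An unused agent may broadcast $(\mathsf{hello},\mathsf{id})$. It becomes \emph{called} on receiving $(\mathsf{call},v)$ with $v=\mathsf{id}$. Only called agents may join, and an agent that joins stops being called. Just before its first right move, a cell must receive some message $(\mathsf{hello},v)$, store $v$ in $\mathsf{next}$, and broadcast $(\mathsf{call},\mathsf{next})$.

We prove~\eqref{eq:unique} by induction on the run, together with the following claim. While some cell is active, no agent is called, except that one agent may be called between a $\mathsf{call}$ and the right move that follows it. By the induction hypothesis, there is at most one path, and so at most one active cell. No agent is called before the origin appears, and a $\mathsf{call}$ can be received only by the owner of its value. At the first right move of a cell, that cell has no successor. So either the unique called agent joins, or the message is lost and no cell is ever active again. At any later right move of the same cell, no agent is called, so none joins. This proves both the claim and~\eqref{eq:unique}.

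If $T$ halts after visiting $\ell$ cells, take $\ell$ agents, the first of which has the elements of $O$ as its keys. They reach $q_f$ by calling a new agent whenever the tape must be extended.\qed
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:lower}, \ref{prop:decidable} and~\ref{prop:undec}.

\section{Conclusion}

Over oligomorphic domains, unary algebraicity is the only obstacle to deciding coverability that is not already present for a single agent. When it is absent, and the domain and storage are tame, the problem has the same complexity as for finite-state agents with equality tests.

Two extensions lie outside our results. Our storages hold no data values, so we do not cover agents that push identifiers on a stack. We also do not treat domains that are not oligomorphic, where there may be infinitely many colours and windows need not have finitely many orbits.

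\end{document}
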